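\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{example}{Example}[section]
\newtheorem{theorem}[example]{Theorem}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{lemma}[example]{Lemma}
\newtheorem{proposition}[example]{Proposition}
\newcommand{\Proof}{\medskip\noindent{\it Proof: }}
\newcommand{\Proofof}[1]{\medskip\noindent{\it Proof of #1: }}
\newcommand{\cqfd}{\hfill$\Box$\bigskip}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fq}{\mathcal F_q[{\rm Mat}_n]}
\newcommand{\Uq}{U_q(\mathfrak{gl}_n)}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}

\title{The order of vanishing\\ of the quantum straightening at $q=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

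\begin{document}
\maketitle

\begin{abstract}
We show that the terms which disappear when the quantum straightening
degenerates to the Robinson-Schensted correspondence are divisible by explicit
powers of $q$, computed from the shapes by a transportation problem. We find
the best possible exponent for every pair of dominance bounds on the shapes.
\end{abstract}

\section{Introduction}

Fix a field $K$ of characteristic zero. The quantum matrix algebra $\Fq$
\cite{RTF} has generators $t_{ij}$, $1\le i,j\le n$, over $K(q)$, and for $i<j$
and $a<b$ the relations
\begin{equation}\label{REL}
\begin{gathered}
t_{ib}t_{ia}=q\,t_{ia}t_{ib},\qquad t_{ja}t_{ia}=q\,t_{ia}t_{ja},\qquad
t_{ib}t_{ja}=t_{ja}t_{ib},\\
t_{ia}t_{jb}-t_{jb}t_{ia}=(q^{-1}-q)\,t_{ib}t_{ja}.
\end{gathered}
\end{equation}
Two Young tableaux $\tau,\tau'$ of the same shape define a {\it quantum
bitableau} $(\tau|\tau')$, the product of the quantum minors indexed by their
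successive columns. The bitableaux form a basis \cite{HZ}, and to {\it
straighten} an element is to expand it on this basis. Let $\cL$ be their
$K[q]$-span. For two words $w,u$ of length $k$ on $\{1,\ldots,n\}$ put
$t_{w,u}=t_{w_1u_1}\cdots t_{w_ku_k}$. We write $P(w),Q(w)$ for the
Robinson-Schensted tableaux of $w$, and $\sh w$ for their shape. Leclerc and
Thibon proved the following \cite{LT}.

\begin{theorem}\label{LT}
The monomial $t_{w,u}$ belongs to $\cL$. Modulo $q\cL$ it is congruent to
$(P(w)|P(u))$ if $Q(w)=Q(u)$, and to $0$ otherwise.
\end{theorem}

Call {\it order} of $f\in\Fq$, and denote by $\ord f$, the least order of
vanishing at $q=0$ of a coefficient of the straightening of $f$.
Theorem~\ref{LT} tells us when $\ord t_{w,u}\ge1$. The order is often much
larger. For example, we shall see that for $k=1,\ldots,10$ the monomial
$t_{k1}t_{k-1,2}\cdots t_{1k}$ has order
$$0,\ 1,\ 2,\ 4,\ 6,\ 8,\ 11,\ 14,\ 17,\ 20 .$$
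Our problem is to find how much vanishing is forced by the shapes of $w$ and
$u$.

We denote by $\lambda'$ the conjugate of a partition $\lambda$, and by $\le$ the
dominance order. For two partitions $\alpha,\beta$ of $k$, set
$$
\kappa(\alpha,\beta)=\min_A\ \sum_{i,j}\binom{A_{ij}}2,
$$
where $A$ runs through the matrices of nonnegative integers with row sums
$\alpha_i$ and column sums $\beta_j$. By the Gale-Ryser theorem \cite{Ga,Ry},
$\kappa(\lambda',\nu)=0$ if and only if $\nu\le\lambda$. Define
$$
\delta(\lambda,\nu)=\kappa(\lambda',\nu)+\kappa(\lambda,\nu'),\qquad
\Delta(\lambda,\mu)=\min_{\nu\vdash k}\
\bigl(\kappa(\lambda',\nu)+\kappa(\mu,\nu')\bigr).
$$
Thus $\delta(\lambda,\nu)=0$ exactly when $\lambda=\nu$, and
$\Delta(\lambda,\mu)=0$ exactly when $\mu\le\lambda$. Finally, let
$t^\nu_{w,u}$ be the component of $t_{w,u}$ on the summand $V_\nu\otimes V_\nu$
of the Peter-Weyl decomposition of $\Fq$.

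\begin{theorem}\label{TH1}
Let $w$ and $u$ be words of length $k$, of shapes $\lambda$ and $\mu$. For every
partition $\nu$ of $k$,
$$
\ord t^\nu_{w,u}\ \ge\ \delta(\lambda,\nu)+\delta(\mu,\nu).
$$
In particular, $t_{w,u}\equiv0$ modulo
$q^{\Delta(\lambda,\mu)+\Delta(\mu,\lambda)}\cL$.
\end{theorem}

The order of a product is at least the sum of the orders, so the theorem can
also be applied to the factors of a monomial. Since $Q(w)\ne Q(u)$ means that
two prefixes of equal length have different shapes, it refines every vanishing
statement of Theorem~\ref{LT}. The exponent $\Delta$ is optimal in the following
sense.

\begin{theorem}\label{TH2}
Let $n\ge k$ and let $\lambda,\mu,\nu$ be arbitrary partitions of $k$. As $w,u$
run through the words such that $\sh w\le\lambda$ and $\sh u\ge\mu$,
$$
\min\,\ord t^\nu_{w,u}=\kappa(\lambda',\nu)+\kappa(\mu,\nu'),\qquad
\min\,\ord t_{w,u}=\Delta(\lambda,\mu).
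$$
\end{theorem}

We note three consequences. The first one applies to the individual
coefficients, including the error terms in the case $Q(w)=Q(u)$.

\begin{corollary}\label{COEF}
If $\sh w=\lambda$ and $\sh u=\mu$, the coefficient in $t_{w,u}$ of any
bitableau of shape $\nu$ is divisible by
$q^{\kappa(\lambda',\nu)+\kappa(\mu',\nu)}$.
\end{corollary}

The second one covers the usual basis of ordered monomials. Let
$(c_1,c_2,\ldots)=(0,1,1,2,2,2,3,\ldots)$, where each integer $m$ occurs $m+1$
times.

\begin{corollary}\label{PBW}
If $u$ is weakly increasing and $\sh w=\lambda$, then
$\ord t_{w,u}\ge\sum_ic_i\lambda_i$. For $n\ge k$, equality is attained for
every $\lambda$.
\end{corollary}

The third one comes out of the proof.

\begin{corollary}\label{KL}
For $x\le y$ in $S_k$, the Kazhdan-Lusztig polynomial $P_{x,y}$ satisfies
$$
2\deg P_{x,y}\ \le\ \ell(y)-\ell(x)-\kappa(\sh x,(\sh y)').
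$$
\end{corollary}

Theorem~\ref{TH2} imposes inequalities on the shapes. When both shapes are
prescribed exactly, we prove that the bound of Theorem~\ref{TH1} on
$\ord t_{w,u}$ is attained in the case of Corollary~\ref{PBW}, and for shapes
whose rows have sufficiently different lengths (Proposition~\ref{GEN}). We do
not know whether it is attained for all pairs of exact shapes.

The appearance of the Robinson-Schensted map at $q=0$ goes back to Date, Jimbo,
Miwa \cite{DJM}, and is explained by Kashiwara's crystal bases \cite{Ka1,Ka2}.
Crystal limits of the coordinate rings of other semisimple groups were studied
by Kashiwara \cite{Ka3}, Iglesias \cite{Ig}, and Matassa, Yuncken \cite{MY}. For
the Hecke algebra, the corresponding theory is that of Lusztig's $a$-function
and of leading matrix coefficients \cite{Lu1,Ge}. These works describe the
leading term, and we are not aware of earlier bounds depending on two shapes as
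above. The case $x=1$ of Corollary~\ref{KL} is Lusztig's inequality (P1), in the
numbering used in \cite{Ge}. We use Theorem~\ref{LT} in our proofs. We also
borrow the behaviour of the braiding on the Cartan component, which plays a
central role in \cite{MY}, the reduction of convolution modulo lower cells
\cite{Lu2}, and a family of permutations due to Bhatnagar and Linial \cite{BL}.

In Section~\ref{HECKE} we pass from monomials to the tensor space and the Hecke
algebra. Section~\ref{TRANS} contains the required properties of $\kappa$. In
Section~\ref{RMAT} we bound the isotypic components of a single word by each of
the two terms of $\delta$, and in Section~\ref{FLAG} we show that the two bounds
add up, which proves Theorem~\ref{TH1}. Section~\ref{OPT}, which proves
Theorem~\ref{TH2}, uses Section~\ref{FLAG} only for its last proposition.

\section{$V^{\otimes k}$ and the Hecke algebra}\label{HECKE}

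All our coefficients lie in $\mathbb Q(q)$, so we take $K=\mathbb Q$. Let $\cA$
be the ring of rational functions regular at $0$. In a space with a
distinguished basis, the order of a vector is the least order of its
coordinates. If this basis is declared orthonormal, then
$\ord\langle x,x\rangle=2\ord x$, because a sum of nonzero rational squares is
nonzero. Hence an orthogonal projection never decreases the order.

For partitions we write
$$
G_j(\lambda)=\lambda_1+\cdots+\lambda_j,\qquad
(\eta,\lambda)=\sum_i\eta_i\lambda_i,\qquad
a(\lambda)=\sum_i(i-1)\lambda_i=\sum_j\binom{\lambda'_j}2 .
$$
Greene's theorem \cite{Gr} says that $G_j(\sh w)$ is the largest size of a union
of $j$ weakly increasing subwords of $w$. If $\sigma$ is a permutation and $w_0$
is the longest one, then $Q(w_0\sigma)$ is the transpose of $Q(\sigma)$.

Let $V$ be the basic $\Uq$-module, with basis $v_1,\ldots,v_n$ and the
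conventions of \cite{LT}. The tensors $v_w=v_{w_1}\otimes\cdots\otimes v_{w_k}$
are our orthonormal basis of $V^{\otimes k}$, and $L$ is their $\cA$-span. We
need the following facts on crystal bases (\cite{Ka1,Ka2}, see also
\cite[Section 3]{LT}).
\begin{description}
\item[$(C_1)$] $L$ is a crystal lattice, the words form a crystal basis, and the
connected component of $w$ has highest weight $\sh w$.
\item[$(C_2)$] A crystal lattice and its crystal basis split along the isotypic
components. The lattice is generated by its highest weight vectors under the
operators $\tilde f_i$.
\item[$(C_3)$] Tensor products of crystal bases are crystal bases. If $x$ is a
highest weight element, then $\tilde e_i(x\otimes b)=x\otimes\tilde e_ib$.
\end{description}

The Hecke algebra $\cH$ of $S_k$ has basis $H_\sigma$, which we declare
orthonormal, and generators $H_i$ with $H_i^2=1+(q-q^{-1})H_i$. It acts on the
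right on $V^{\otimes k}$ and commutes with $\Uq$ \cite{Ji}. The generator $H_i$
acts on the factors $i,i+1$ by the symmetric operator
$$
v_a\otimes v_b\longmapsto
\begin{cases}
v_b\otimes v_a&a<b,\\
q\,v_a\otimes v_a&a=b,\\
v_b\otimes v_a+(q-q^{-1})\,v_a\otimes v_b&a>b.
\end{cases}
$$
For $n\ge k$ we identify $\cH$ with the weight space spanned by the
permutations, by $H_\sigma=v_\sigma$. The primitive central idempotent $p_\nu$
of $\cH$ acts as the orthogonal projection on the isotypic component of type
$V_\nu$. We put
$$d_\nu(w)=\ord(p_\nu v_w).$$
By $(C_1)$ and $(C_2)$,
\begin{equation}\label{LEAD}
p_{\sh w}\,v_w\equiv v_w\pmod{qL}.
\end{equation}

Let $\Phi:V^{\otimes k}\otimes V^{\otimes k}\to\Fq$ be the morphism of
$\Uq$-bimodules given by $\Phi(v_w\otimes v_u)=t_{w,u}$.

\begin{lemma}\label{PHI}
{\rm (i)} $\ord\Phi(x\otimes y)\ge\ord x+\ord y$.

{\rm (ii)} If $X,Y$ are endomorphisms of $V^{\otimes k}$ which commute with
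$\cH$ and preserve $L$, then
$\ord\Phi(Xx\otimes Yy)\ge\ord\Phi(x\otimes y)$.

{\rm (iii)} $t^\nu_{w,u}=\Phi(p_\nu v_w\otimes p_\nu v_u)$, and
$\ord t_{w,u}=\min_\nu\ord t^\nu_{w,u}$.
\end{lemma}

\Proof By Theorem~\ref{LT}, $\Phi$ maps $L\otimes L$ into the $\cA$-span of the
bitableaux of degree $k$. It is onto modulo $q$, hence onto by Nakayama's lemma.
This proves (i). It also shows that $\cA\cL$ is spanned by the monomials, so
that $\ord fg\ge\ord f+\ord g$.

Relations (\ref{REL}) say that $\ker\Phi$ is spanned by the tensors
$xH_i\otimes y-x\otimes yH_i$. Therefore $X\otimes Y$ preserves both $\ker\Phi$
and $L\otimes L$, which gives (ii). They also give
$\Phi(p_\nu x\otimes y)=\Phi(x\otimes p_\nu y)$, whence the formula for
$t^\nu_{w,u}$. The last claim follows from (ii) with $X=Y=p_\nu$. \cqfd

For $h\in\cH$, let $\op h$ be the least order of an entry of the matrix of left
multiplication by $h$. Let $\omega$ be the linear map
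$H_\sigma\mapsto(-1)^{\ell(\sigma)}H_{w_0\sigma}$. The multiplication rule gives
\begin{equation}\label{OMEGA}
\omega(hH_i)=-\omega(h)H_i^{-1}.
\end{equation}

\begin{lemma}\label{RED}
{\rm (i)} If $\sigma$ is the standardization of $w$, then $\sh\sigma=\sh w$ and
$d_\nu(w)\ge\ord(p_\nu H_\sigma)=d_\nu(\sigma)$.

{\rm (ii)} $d_\nu(\sigma)=d_{\nu'}(w_0\sigma)$ for $\sigma\in S_k$.

{\rm (iii)} If $h\in p_\nu\cH$, then $\ord h=a(\nu)+\op h$.
\end{lemma}

\Proof (i) The equality of shapes follows from Greene's theorem. Let $w^0$ be
the weakly increasing rearrangement of $w$. By induction on the length, each
$v_{w^0}H_\pi$ is a basis vector times a nonnegative power of $q$, and
$v_{w^0}H_\sigma=v_w$. So the map $h\mapsto v_{w^0}h$ does not decrease the
order, and it sends $p_\nu H_\sigma$ to $p_\nu v_w$.

(ii) This follows from (\ref{OMEGA}), since the automorphism
$H_i\mapsto-H_i^{-1}$ exchanges $p_\nu$ and $p_{\nu'}$.

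(iii) Let $*$ be the anti-automorphism $H_\sigma\mapsto H_{\sigma^{-1}}$, and
$\chi_\nu$ the irreducible character attached to $p_\nu$. Then
$\langle h,h\rangle=\chi_\nu(h^*h)/s_\nu$, where the Schur element $s_\nu$ has
order $-2a(\nu)$ \cite{GP}. On the other hand, $\chi_\nu(1)\chi_\nu(h^*h)$ is
the trace of left multiplication by $h^*h$. This trace is the sum of the squares
of the entries of the matrix of $h$, and so has order $2\op h$. \cqfd

\section{Transportation matrices}\label{TRANS}

We call $\sum\binom{A_{ij}}2$ the {\it cost} of $A$, and say that $A$ is {\it
optimal} if its cost is minimal for its row and column sums. Raising an entry
from $m$ to $m+1$ costs $m$.

\begin{lemma}\label{MON}
The function $\kappa$ is symmetric, and weakly increasing in each argument for
the dominance order. Moreover $\kappa(\lambda',\nu)\ge G_j(\nu)-G_j(\lambda)$
for all $j$.
\end{lemma}

\Proof Symmetry is clear. One goes down in the dominance order by moving a unit
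from a part $\alpha_i$ to a smaller part $\alpha_{i'}$, possibly zero. Some
column has $A_{ij}>A_{i'j}$, and moving the unit in this column does not
increase the cost. For the last claim, the first $j$ columns have total sum
$G_j(\nu)$ and at most $\sum_i\min(\lambda'_i,j)=G_j(\lambda)$ nonzero entries,
and $\binom m2\ge m-1$. \cqfd

For a partition $\eta$, let $\eta^\sharp$ be the partition whose parts are all
the numbers $\eta_j-m$ with $0\le m<\eta_j$. If $\eta$ has columns
$r_1\le r_2\le\cdots\le r_s$, then $\eta^\sharp$ has columns
$r_1,\ r_1+r_2,\ \ldots,\ r_1+\cdots+r_s$. Hence
\begin{equation}\label{SHARP}
(\eta^\sharp,\lambda)=\sum_{j=1}^sG_{r_1+\cdots+r_j}(\lambda).
\end{equation}
The next lemma is an instance of the duality for flows of minimal cost.

\begin{lemma}\label{DUAL}
There is a partition $\eta$, with as many parts as $\nu$, such that
$\kappa(\lambda',\nu)\le(\eta,\nu)-(\eta^\sharp,\lambda)$.
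\end{lemma}

\Proof Let $A$ be optimal with row sums $\lambda'$ and column sums $\nu$.
Whenever $A_{ij}>0$ and $j'\ne j$, draw an arc $j\to j'$ of length
$A_{ij'}-A_{ij}+1$. This is the cost of moving a unit of row $i$ from column $j$
to column $j'$. Performing the moves along a simple cycle preserves all the row
and column sums, and increases the cost by at most the length of the cycle. So
no cycle has negative length. It follows that there are integers $\eta_j$ such
that
$$
\eta_{j'}-A_{ij'}\le\eta_j-(A_{ij}-1)\qquad\hbox{whenever }A_{ij}>0 .
$$
Adding a constant, we may assume that all $\eta_j\ge k$. These inequalities say
that, for each $i$, the numbers $\eta_j-m$ with $0\le m<A_{ij}$ are the
$\lambda'_i$ largest parts of $\eta^\sharp$. Summing them over all $i$ gives
$$
\sum_j\eta_j\nu_j-\kappa(\lambda',\nu)=\sum_iG_{\lambda'_i}(\eta^\sharp)
=(\eta^\sharp,\lambda).
$$
Sorting the $\eta_j$ in decreasing order does not change $\eta^\sharp$ and does
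not decrease $\sum\eta_j\nu_j$. \cqfd

Suppose that $\{1,\ldots,k\}$ is divided into intervals, and let $z\in S_k$. Let
$z^{(1)},z^{(2)},\ldots$ be the subwords of $z$ formed by the letters of the
successive intervals. We denote by $z^+$ (resp.\ $z^-$) the permutation obtained
by rearranging each $z^{(i)}$ in increasing (resp.\ decreasing) order in the
places that it occupies, and we set
$$
e^+(z)=\sum_ia(\sh z^{(i)}),\qquad e^-(z)=\sum_ia((\sh z^{(i)})').
$$
Knuth equivalence is compatible with restriction to an interval \cite{Fu}, so
these two numbers depend only on $P(z)$.

\begin{lemma}\label{TAB}
Let the intervals have lengths $\mu_1,\mu_2,\ldots$. For every partition $\nu$
of $k$ there is a standard tableau $P$ of shape $\nu$ such that
$e^+(z)=\kappa(\mu,\nu')$ whenever $P(z)=P$.
\end{lemma}

\Proof Among the optimal matrices with row sums $\mu$ and column sums $\nu'$,
choose $A$ with $\sum ijA_{ij}$ maximal. We claim that for each $m$, the partial
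column sums $\sum_{i\le m}A_{ij}$ weakly decrease with $j$. Otherwise, since
$\nu'_j\ge\nu'_{j+1}$, there are $j$ and $i\le m<i'$ with $A_{ij}<A_{i,j+1}$ and
$A_{i'j}>A_{i',j+1}$. Add $1$ to $A_{ij}$ and $A_{i',j+1}$, and subtract $1$
from $A_{i,j+1}$ and $A_{i'j}$. The cost does not increase, and $\sum ijA_{ij}$
grows by $i'-i$, a contradiction.

These partial sums are therefore the column lengths of a chain of diagrams
$\emptyset=\nu^0\subset\nu^1\subset\cdots\subset\nu$. Fill $\nu^i/\nu^{i-1}$
with the letters of the $i$th interval, column after column from left to right,
increasing along each column. This gives a standard tableau $P$. If $z$ is its
column reading, $z^{(i)}$ consists of decreasing runs of lengths
$A_{i1},A_{i2},\ldots$, each on larger letters than the previous one. So the
column lengths of $\sh z^{(i)}$ are the $A_{ij}$, and $e^+(z)$ is the cost of
$A$. \cqfd

\begin{example}\label{EX}{\rm
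For $\mu=(3,3)$ and $\nu=(2,2,2)$, the matrix $A$ has rows $(2,1)$ and $(1,2)$,
and $\kappa(\mu,\nu')=2$. The columns of $P$ are $\{1,2,4\}$ and $\{3,5,6\}$.
The row reading $z=462513$ gives $z^+=451623$, of shape $\mu$. The column
reading $z=421653$ gives $z^+=412563$, of shape $(4,2)>\mu$.
}\end{example}

\section{The $R$-matrix}\label{RMAT}

The aim of this Section is the following result on a single word.

\begin{theorem}\label{TH3}
If $\sh w=\lambda$, then $d_\nu(w)\ge\kappa(\lambda',\nu)$ and
$d_\nu(w)\ge\kappa(\lambda,\nu')$.
\end{theorem}

We shall braid $v_w$ with a product of exterior powers. The order of the pole
of the result is bounded above by Greene's theorem, and bounded below in terms
of $p_\nu v_w$.

Realize $E_r=V_{(1^r)}$ as the quotient of $V^{\otimes r}$ by the relations
$v_a\wedge v_a=0$ and $v_a\wedge v_b=-q\,v_b\wedge v_a$ for $a<b$. For a set $S$
of $r$ letters, let $e_S$ be the product of the $v_a$, $a\in S$, in decreasing
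order. The $e_S$ form a basis of $E_r$ and span a crystal lattice.

The operators $H_i^{-1}=H_i+q^{-1}-q$ satisfy the braid relations. Using them to
move a factor $V$ to the left through $r$ factors, we get a morphism of
$\Uq$-modules $R:E_r\otimes V\to V\otimes E_r$. In $e_S\otimes v_b$, the letter
$b$ meets the letters of $S$ in increasing order. On meeting $a<b$ it either
passes, with coefficient $1$, or takes the place of $a$, with coefficient
$q^{-1}-q$. In the second case $a$ passes all the remaining letters, which are
larger. Reordering the wedge, we find
\begin{equation}\label{R}
R(e_S\otimes v_b)=
\begin{cases}
q^{-1}\,v_b\otimes e_S&b\in S,\\[3pt]
\displaystyle v_b\otimes e_S+(q^{-1}-q)\sum_{a\in S,\ a<b}(-q)^{m(a,b)}\,
v_a\otimes e_{(S\setminus a)\cup b}&b\notin S,
\end{cases}
\end{equation}
where $m(a,b)$ is the number of letters of $S$ strictly between $a$ and $b$.

Let $\eta$ be a partition with columns $r_1\le\cdots\le r_s\le n$. Put
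$E=E_{r_s}\otimes\cdots\otimes E_{r_1}$, and let $x$ be the tensor product of
the vectors $e_{\{1,\ldots,r_j\}}$. It spans the weight space of $E$ of highest
weight $\eta$. Iterating (\ref{R}), we obtain a morphism
$$R:E\otimes V^{\otimes k}\longrightarrow V^{\otimes k}\otimes E,$$
which commutes with $\cH$ by the braid relations.

\begin{lemma}\label{UP}
$\ord R(x\otimes v_w)\ge-(\eta^\sharp,\sh w)$.
\end{lemma}

\Proof Consider first one factor $E_r$, and think of the letters of $S$ as the
contents of $r$ registers. A term $c\,v_{w'}\otimes e_{S'}$ of
$R(e_S\otimes v_w)$ is obtained by choosing a term of (\ref{R}) for each letter
of $w$, from left to right. Let $I$ be the set of positions where the chosen
coefficient is not $1$. Then $\ord c\ge-|I|$, and $w'$ agrees with $w$ outside
$I$. At a position $i\in I$, one register releases its content $w'_i\le w_i$ and
receives $w_i$. Each register receives a weakly increasing sequence, so the
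restriction of $w$ to $I$ is a union of $r$ weakly increasing subwords. By
Greene's theorem,
$$
|I|\le G_r(\sh w),\qquad G_j(\sh w')\le G_{j+r}(\sh w)\quad(j\ge0).
$$
For the second inequality, take a union $J$ of $j$ weakly increasing subwords of
$w'$. Then $J\cup I=(J\setminus I)\cup I$ is a union of $j+r$ weakly increasing
subwords of $w$.

Now let $E_{r_1},E_{r_2},\ldots$ cross the word one after the other. By these
two inequalities, the coefficient produced by $E_{r_j}$ has order at least
$-G_{r_1+\cdots+r_j}(\sh w)$. We conclude by (\ref{SHARP}). \cqfd

\begin{lemma}\label{DOWN}
$\ord R(x\otimes v_w)\le d_\nu(w)-(\eta,\nu)$.
\end{lemma}

\Proof Put $Y=p_\nu V^{\otimes k}$ and $y=p_\nu v_w$, which we may suppose
nonzero. Let $Z$ be the isotypic component of $E\otimes Y$ of highest weight
$\eta+\nu$. Its highest weight vectors are the $x\otimes y_0$, with $y_0\in Y$
of weight $\nu$. For reasons of weight, $R(x\otimes y_0)$ lies in $Y\otimes x$.
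The content of a register never decreases, so only the terms of (\ref{R}) which
leave $S$ unchanged contribute. The factor $E_{r_j}$ then produces
$q^{-G_{r_j}(\nu)}$, and
$$R(x\otimes y_0)=q^{-(\eta,\nu)}\,y_0\otimes x .$$
Since $R$ commutes with the $\tilde f_i$, it follows from $(C_2)$ that
$q^{(\eta,\nu)}R$ preserves the order of every vector of $Z$.

By $(C_1)$ and $(C_3)$, for each word $b$ of shape $\nu$ the crystal element
$x\otimes b$ lies in a component of highest weight $\eta+\nu$. So the projection
$y_Z$ of $x\otimes y$ on $Z$ has the same order as $y$. Hence
$\ord Ry_Z=d_\nu(w)-(\eta,\nu)$. But $Ry_Z$ is obtained from $R(x\otimes v_w)$ by
applying $p_\nu\otimes1$ and then an isotypic projection, and neither of these
decreases the order. \cqfd

\Proofof{Theorem~\ref{TH3}} By Lemma~\ref{RED}(i) we may assume that $w$ is a
permutation and that $n=k$. Lemmas~\ref{UP} and~\ref{DOWN} give
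$d_\nu(w)\ge(\eta,\nu)-(\eta^\sharp,\lambda)$ for every partition $\eta$ with at
most $k$ parts. The first inequality now follows from Lemma~\ref{DUAL}. Applying
it to $w_0w$ and $\nu'$ gives the second one, by Lemma~\ref{RED}(ii). \cqfd

\begin{example}{\rm
Let $\sh w=(3,2,1,1,1)$ and $\nu=(5,2,1)$. The partial sums of these shapes
differ by at most $2$. Taking $\eta=(2,1)$, so that $\eta^\sharp=(2,1,1)$, we
get $d_\nu(w)\ge12-9=3$.
}\end{example}

We turn to the Kazhdan-Lusztig basis \cite{KL1},
$$
C_y=\sum_{x\le y}h_{x,y}H_x,\qquad
h_{x,y}=(-q)^{\ell(y)-\ell(x)}P_{x,y}(q^{-2}).
$$
It satisfies $C_y\equiv H_y$ modulo $q$, and the inversion formula
\begin{equation}\label{INV}
H_w=\sum_z(-1)^{\ell(w)-\ell(z)}\,h_{w_0w,w_0z}\,C_z .
\end{equation}
We shall also use the following two properties (see \cite{Lu1} and
\cite[Sections 4 and 5]{Ge}, where the labels of the characters are conjugate to
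ours).
\begin{description}
\item[$(K_1)$] The $C_y$ with $\sh y\le\nu$ span the two-sided ideal
$\bigoplus_{\theta\le\nu}p_\theta\cH$.
\item[$(K_2)$] The coefficient of $C_y$ in $C_zC_x$ involves only powers $q^j$
with $|j|\le a(\sh y)$.
\end{description}

\Proofof{Corollary~\ref{KL}} By $(K_1)$,
$h_{x,y}=\sum_{\theta\le\sh y}\langle p_\theta H_x,C_y\rangle$. Since $C_y$ has
order $0$, Theorem~\ref{TH3} and Lemma~\ref{MON} give
\begin{equation}\label{HXY}
\ord h_{x,y}\ge\kappa(\sh x,(\sh y)').
\end{equation}
The left-hand side is $\ell(y)-\ell(x)-2\deg P_{x,y}$. \cqfd

\section{The flag variety}\label{FLAG}

When $\lambda$ and $\nu$ are incomparable, both bounds of Theorem~\ref{TH3} are
positive. We now show that they can be added.

\begin{theorem}\label{TH4}
If $\sh w=\lambda$, then $d_\nu(w)\ge\delta(\lambda,\nu)$.
\end{theorem}

On the flag variety, an exponent of $q$ splits into a weight and a cohomological
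degree, and each of the two bounds controls one of these. Let $\cD$ be the
Borel-equivariant bounded derived category of $l$-adic sheaves on the flag
variety of $GL_k$ over the algebraic closure of a finite field. Let $*$ be the
convolution, and let $\mathsf H^p$ denote perverse cohomology. For $x\in S_k$,
let $M_x$ and $I_x$ be the standard and the simple perverse sheaf. They are
defined over the finite field, and we normalize them to have weight $0$ on the
Schubert cell. The following facts are classical
(\cite{BBD,KL2,Sp}, \cite[Chapter 7]{Ac}).
\begin{description}
\item[$(S_1)$] Assign the class $q^mC_y$ to a simple perverse sheaf of weight
$-m$ which is geometrically isomorphic to $I_y$, and extend this to complexes by
Euler characteristic. Then $M_w$ has class $H_w$, and $M_w*I_x$ has class
$H_wC_x$.
\item[$(S_2)$] $I_z*I_x$ is pure of weight $0$. It is a direct sum of objects
$I_y[j]$, each of which contributes $(-q)^jC_y$ to $C_zC_x$. By $(K_1)$ and
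$(K_2)$, we have $\sh y\le\sh z$, $\sh y\le\sh x$ and $|j|\le a(\sh y)$.
\item[$(S_3)$] The functor $-*I_x$ is left adjoint to $-*I_{x^{-1}}$.
\item[$(S_4)$] $\Hom_\cD(M_w,I_z[m])=0$ for $m<\ord h_{w,z}$.
\end{description}

\begin{lemma}\label{AMP}
Let $\sh w=\lambda$ and $\sh x=\nu$. Suppose that $\mathsf H^p(M_w*I_x)$ has a
composition factor $I_y$ of weight $-m$, with $\sh y=\nu$. Then
$$
{\rm (a)}\quad m+p\ge\kappa(\lambda',\nu),\qquad\qquad
{\rm (b)}\quad p\le a(\nu)-\kappa(\lambda,\nu').
$$
\end{lemma}

\Proof (a) By $(S_1)$, (\ref{INV}) and (\ref{HXY}), a composition factor $I_z$
of the perverse sheaf $M_w$ has weight $-i$, where
$$i\ge\ord h_{w_0w,w_0z}\ge\kappa(\lambda',\sh z).$$
By the long exact sequences of cohomology, the given factor $I_y$ occurs in
$\mathsf H^p$ of the convolution of one of these factors with $I_x$. By $(S_2)$,
we then have $\sh z\ge\nu$ and $-m=p-i$. So
$m+p=i\ge\kappa(\lambda',\nu)$ by Lemma~\ref{MON}.

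(b) Let $\cN\subset\cD$ be the thick subcategory of the complexes whose perverse
composition factors $I_z$ all satisfy $\sh z<\nu$, and let $\bar\cD=\cD/\cN$. By
$(S_2)$, $\cN$ is stable under convolution with any $I_z$. Hence the adjunction
$(S_3)$ passes to $\bar\cD$.

All the composition factors of $F=M_w*I_x$ have shape $\le\nu$. It suffices to
treat the largest $p$ for which $\mathsf H^pF$ has a factor of shape $\nu$.
There is a subobject $F'\subset\mathsf H^pF$ with quotient in $\cN$, and a
surjection $F'\to I_y$ for some $y$ of shape $\nu$. In $\bar\cD$ we get a
morphism
$$
F\simeq\tau_{\le p}F\longrightarrow(\mathsf H^pF)[-p]\simeq F'[-p]
\longrightarrow I_y[-p].
$$
It is nonzero, because it induces a nonzero map on $\mathsf H^p$ in the quotient
of the category of perverse sheaves by those in $\cN$. By adjunction,
$\Hom_{\bar\cD}(M_w,I_y*I_{x^{-1}}[-p])\ne0$. By $(S_2)$, it follows that
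$$
\Hom_{\bar\cD}(M_w,I_z[j])\ne0\quad\hbox{for some $z$ of shape $\nu$ and some
$j\le a(\nu)-p$}.
$$

Represent a nonzero morphism by a diagram $M_w\to N\leftarrow I_z[j]$ in $\cD$,
where the cone of the second arrow lies in $\cN$. The cohomology of $N$ in
degrees other than $-j$ lies in $\cN$, so we may replace $N$ by
$\tau_{\ge-j}N$. Then $N$ is an iterated extension of objects $I_{z'}[j']$ with
$\sh z'\le\nu$ and $j'\le j$. Since $\Hom_\cD(M_w,N)\ne0$, one of these objects
receives a nonzero map from $M_w$. By $(S_4)$, (\ref{HXY}) and Lemma~\ref{MON},
$$
a(\nu)-p\ \ge\ j'\ \ge\ \ord h_{w,z'}\ \ge\ \kappa(\lambda,(\sh z')')\ \ge\
\kappa(\lambda,\nu').
$$
\cqfd

\Proofof{Theorem~\ref{TH4}} Again we may assume that $w$ is a permutation. In
Lemma~\ref{AMP}, (a) and (b) give $m\ge\delta(\lambda,\nu)-a(\nu)$. By $(S_1)$,
whenever $x$ and $y$ have shape $\nu$, the coefficient of $C_y$ in $H_wC_x$ has
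order at least $\delta(\lambda,\nu)-a(\nu)$.

By $(K_1)$, these coefficients form the matrix of left multiplication by $H_w$
on the vectors $p_\nu C_x$, $\sh x=\nu$. By (\ref{LEAD}) these vectors are
congruent to the $H_x$ modulo $q$. There are $\dim p_\nu\cH$ of them, so they
form an $\cA$-basis of $p_\nu(\cH\cap L)$. Hence
$\op(p_\nu H_w)\ge\delta(\lambda,\nu)-a(\nu)$, and we conclude by
Lemma~\ref{RED}(iii). \cqfd

\Proofof{Theorem~\ref{TH1}} By Lemma~\ref{PHI},
$\ord t^\nu_{w,u}\ge d_\nu(w)+d_\nu(u)$, and Theorem~\ref{TH4} gives the first
claim. For the second one, write
$$
\delta(\lambda,\nu)+\delta(\mu,\nu)=
\bigl(\kappa(\lambda',\nu)+\kappa(\mu,\nu')\bigr)+
\bigl(\kappa(\mu',\nu)+\kappa(\lambda,\nu')\bigr)
\ge\Delta(\lambda,\mu)+\Delta(\mu,\lambda),
$$
and use Lemma~\ref{PHI}(iii). \cqfd

\Proofof{Corollary~\ref{COEF}} A bitableau of shape $\theta$ lies in
$\bigoplus_{\rho\le\theta}V_\rho\otimes V_\rho$ \cite[Section 5]{LT}. Counting
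dimensions, the bitableaux of shape $\le\theta$ form a basis of this space. So a
bitableau of shape $\nu$ can occur in $t^\theta_{w,u}$ only if $\theta\ge\nu$.
For such $\theta$, Theorem~\ref{TH3} and Lemma~\ref{MON} give
$\ord t^\theta_{w,u}\ge\kappa(\lambda',\nu)+\kappa(\mu',\nu)$. \cqfd

\section{Proof of Theorem~\ref{TH2}}\label{OPT}

Assume $n\ge k$. Left multiplication by an element of $\cH$, extended by zero on
the other weight spaces, is an endomorphism of $V^{\otimes k}$ which commutes
with the right action of $\cH$. We shall use such operators in
Lemma~\ref{PHI}(ii) to bound orders from above. The notations $z^\pm$ and
$e^\pm$ are those of Section~\ref{TRANS}.

\begin{proposition}\label{CONS}
Let $y,z\in S_k$ have the same recording tableau, of shape $\nu$. Choose a
division of $\{1,\ldots,k\}$ into intervals for $y$, and another one for $z$.
Then
$$\ord t^\nu_{y^-,z^+}\le e^-(y)+e^+(z).$$
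\end{proposition}

\Proof Let $\sigma$ be a permutation of shape $\alpha$. By (\ref{LEAD}),
$p_\alpha H_\sigma\equiv H_\sigma$ modulo $q$. By Lemma~\ref{RED}(iii), left
multiplication by $X_\sigma=q^{a(\alpha)}p_\alpha H_\sigma$ therefore preserves
the standard lattice.

The division chosen for $z$ defines a Young subgroup. The minimal element of the
coset of $z$ is $z^+$, and $H_z=H_\sigma H_{z^+}$, where the components of
$\sigma$ in the Young subgroup are the words $z^{(i)}$. Let $X$ be the product
of the $X_{z^{(i)}}$ in the corresponding parabolic subalgebra. As a left module
over this subalgebra, $\cH$ is a direct sum of regular representations with
their standard bases, one for each coset. Hence $X$ preserves $L$, and
$$Xv_{z^+}\equiv q^{e^+(z)}v_z\pmod{q^{e^+(z)+1}L}.$$

Apply this to $w_0y$, with the reversed division. We have $(w_0y)^+=w_0y^-$ and
$e^+(w_0y)=e^-(y)$. Conjugating the resulting operator by $\omega$, we obtain an
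operator $Y$ which preserves $L$, commutes with $\cH$ by (\ref{OMEGA}), and
satisfies
$$Yv_{y^-}\equiv\pm q^{e^-(y)}v_y\pmod{q^{e^-(y)+1}L}.$$
Put $e=e^-(y)+e^+(z)$. By (\ref{LEAD}) and Theorem~\ref{LT},
$$
\Phi(Yp_\nu v_{y^-}\otimes Xp_\nu v_{z^+})\equiv\pm q^e\,t_{y,z}\equiv
\pm q^e\,(P(y)|P(z))\pmod{q^{e+1}\cA\cL}.
$$
The left-hand side thus has order exactly $e$, and we conclude by
Lemma~\ref{PHI}(ii). \cqfd

\Proofof{Theorem~\ref{TH2}} If $\sh w\le\lambda$ and $\sh u\ge\mu$, then
Lemma~\ref{PHI}, Theorem~\ref{TH3} and Lemma~\ref{MON} give
$$
\ord t^\nu_{w,u}\ge\kappa((\sh w)',\nu)+\kappa(\sh u,\nu')
\ge\kappa(\lambda',\nu)+\kappa(\mu,\nu').
$$

Conversely, fix a standard tableau $Q$ of shape $\nu$. Lemma~\ref{TAB} provides
a permutation $z$ with $Q(z)=Q$ and $e^+(z)=\kappa(\mu,\nu')$, for intervals of
lengths $\mu_i$. Applied to $\lambda'$ and $\nu'$, it provides a permutation
$\tilde y$ whose recording tableau is the transpose of $Q$, with
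$e^+(\tilde y)=\kappa(\lambda',\nu)$ for intervals of lengths $\lambda'_i$. Put
$y=w_0\tilde y$, with the reversed division. Then $Q(y)=Q$ and
$e^-(y)=\kappa(\lambda',\nu)$.

The word $u=z^+$ is a union of increasing subwords of lengths $\mu_i$, and the
word $w=y^-$ is a union of decreasing subwords of lengths $\lambda'_i$. By
Greene's theorem, $\sh u\ge\mu$ and $\sh w\le\lambda$.
Proposition~\ref{CONS} shows that this pair attains the bound. The second
formula follows by taking the minimum over $\nu$, by Lemma~\ref{PHI}(iii). \cqfd

\Proofof{Corollary~\ref{PBW}} Here $\sh u=(k)$, and
$\kappa((k),\nu')=\sum_j(j-1)\nu_j$. So $\ord t_{w,u}$ is at least the minimum
of
$$\sum_{i,j}\ \sum_{0\le m<A_{ij}}\bigl(m+(j-1)\bigr)$$
over all the matrices with row sums $\lambda'$. The sequence $(c_i)$ lists the
numbers $m+(j-1)$, for $m\ge0$ and $j\ge1$, in increasing order. So row $i$
contributes at least $c_1+\cdots+c_{\lambda'_i}$, and the sum of these
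contributions is $\sum_ic_i\lambda_i$.

Conversely, let $\alpha^i$ be a diagram of $\lambda'_i$ boxes obtained by
filling the successive antidiagonals. Then
$a(\alpha^i)+a((\alpha^i)')=c_1+\cdots+c_{\lambda'_i}$. Take intervals of
lengths $\lambda'_i$, and let $z$ preserve each interval and have shape
$\alpha^i$ on the $i$th one. Then $z^+$ is the identity and $z^-$ has shape
exactly $\lambda$. Proposition~\ref{CONS} with $y=z$ gives
$\ord t_{z^-,z^+}\le\sum_ic_i\lambda_i$. \cqfd

For $\lambda=(1^k)$, this gives the orders listed in the Introduction. We close
with a family of exact shapes, comparable or not, for which the full exponent of
Theorem~\ref{TH1} is attained.

\begin{proposition}\label{GEN}
Let $\lambda,\mu$ be partitions of $k\le n$ with at most $r$ parts. Put
$D_j=G_j(\mu)-G_j(\lambda)$ and $d=\max_jD_j-\min_jD_j$. If
$\lambda_i-\lambda_{i+1}\ge2d$ for $1\le i\le r$, then
$$
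\min\{\ord t_{w,u}\ |\ \sh w=\lambda,\ \sh u=\mu\}
=\Delta(\lambda,\mu)+\Delta(\mu,\lambda)=d .
$$
\end{proposition}

\Proof By Lemma~\ref{MON}, $\kappa(\lambda',\nu)\ge G_j(\nu)-G_j(\lambda)$ and
$\kappa(\mu,\nu')\ge G_j(\mu)-G_j(\nu)$. So $\Delta(\lambda,\mu)\ge D_j$, and in
the same way $\Delta(\mu,\lambda)\ge-D_j$. In view of Theorem~\ref{TH1}, it
remains to find a pair $w,u$ with $\ord t_{w,u}\le d$.

Suppose that a permutation $u$ is obtained from $w$ by $d$ left multiplications
by simple transpositions. A product $X$ of $d$ elements $qH_i^{\pm1}$ then sends
$v_w$ to $q^dv_u$ and preserves $L$. Since $t_{u,u}$ has order $0$,
Lemma~\ref{PHI}(ii) gives $\ord t_{w,u}\le d$. We construct such a pair, of
shapes $\lambda$ and $\mu$.

For each $m\ge1$, Bhatnagar and Linial \cite[Section 2.2]{BL} give two
permutations which differ by one simple transposition and have shapes
$$
(2m-1,2m-1,\ldots,3,3,1,1)\quad\hbox{and}\quad
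(2m,2m-2,2m-2,\ldots,2,2,0).
$$
The difference of these two shapes is $(1,-1,\ldots,1,-1)$. By Greene's theorem,
a direct sum of permutations adds the shapes, and a skew sum takes the union of
their parts. By a skew sum with an increasing word, we can thus insert in both
shapes a row of length $2m-i$ after the $i$th row, for $0\le i\le2m$. Repeating
this, we obtain for every nonempty $J\subset\{1,\ldots,r-1\}$ two permutations
which differ by one simple transposition, and whose shapes $\alpha,\beta$ have
the following properties. They have at most $r$ parts, their consecutive parts
differ by at most $2$, and $G_j(\beta)-G_j(\alpha)$ is $1$ for $j\in J$ and $0$
otherwise.

Take one such pair for each of the sets $\{j\,|\,D_j\ge m\}$ with
$1\le m\le\max D_j$. Take one pair, with its two members exchanged, for each of
the sets $\{j\,|\,D_j\le-m\}$ with $1\le m\le-\min D_j$. This makes $d$ pairs.
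Subtracting from $\lambda$ the shapes of the first members leaves a partition
$\theta$, by the hypothesis on $\lambda$. Let $w$ (resp.\ $u$) be the direct sum
of the first (resp.\ second) members and of a fixed permutation of shape
$\theta$. Then $\sh w=\lambda$ and $\sh u=\mu$, and $w,u$ differ by $d$ simple
transpositions. \cqfd

\footnotesize
\begin{thebibliography}{99}

\bibitem{Ac} {\sc P. N. Achar}, {\it Perverse sheaves and applications to
representation theory}, Math. Surveys Monogr. 258, Amer. Math. Soc., 2021.

\bibitem{BBD} {\sc A. Beilinson, J. Bernstein, P. Deligne}, {\it Faisceaux
pervers}, Ast\'erisque {\bf 100} (1982).

\bibitem{BL} {\sc N. Bhatnagar, N. Linial}, {\it On the Lipschitz constant of
the RSK correspondence}, J. Combin. Theory A {\bf 119} (2012), 63--82;
arXiv:1012.1819.

\bibitem{DJM} {\sc E. Date, M. Jimbo, T. Miwa}, Representations of $U_q(gl_n)$
at $q=0$ and the Robinson-Schensted correspondence, in {\it Physics and
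mathematics of strings}, World Scientific, 1990.

\bibitem{Fu} {\sc W. Fulton}, {\it Young tableaux}, Cambridge University Press,
1997.

\bibitem{Ga} {\sc D. Gale}, {\it A theorem on flows in networks}, Pacific J.
Math. {\bf 7} (1957), 1073--1082.

\bibitem{Ge} {\sc M. Geck}, {\it Kazhdan-Lusztig cells and the Murphy basis},
Proc. London Math. Soc. {\bf 93} (2006), 635--665; arXiv:math/0504217.

\bibitem{GP} {\sc M. Geck, G. Pfeiffer}, {\it Characters of finite Coxeter
groups and Iwahori-Hecke algebras}, Oxford University Press, 2000.

\bibitem{Gr} {\sc C. Greene}, {\it An extension of Schensted's theorem}, Adv.
Math. {\bf 14} (1974), 254--265.

\bibitem{HZ} {\sc R. Q. Huang, J. J. Zhang}, {\it Standard basis theorem for
quantum linear groups}, Adv. Math. {\bf 102} (1993), 202--229.

\bibitem{Ig} {\sc R. Iglesias}, {\it Bitableaux bases of the quantum coordinate
algebra of a semisimple group}, J. Algebra {\bf 301} (2006), 308--336.

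\bibitem{Ji} {\sc M. Jimbo}, {\it A $q$-analogue of $U(gl(N+1))$, Hecke algebra,
and the Yang-Baxter equation}, Lett. Math. Phys. {\bf 11} (1986), 247--252.

\bibitem{Ka1} {\sc M. Kashiwara}, {\it Crystalizing the $q$-analogue of
universal enveloping algebras}, Commun. Math. Phys. {\bf 133} (1990), 249--260.

\bibitem{Ka2} {\sc M. Kashiwara}, {\it On crystal bases of the $q$-analogue of
universal enveloping algebras}, Duke Math. J. {\bf 63} (1991), 465--516.

\bibitem{Ka3} {\sc M. Kashiwara}, {\it Global crystal bases of quantum groups},
Duke Math. J. {\bf 69} (1993), 455--485.

\bibitem{KL1} {\sc D. Kazhdan, G. Lusztig}, {\it Representations of Coxeter
groups and Hecke algebras}, Invent. Math. {\bf 53} (1979), 165--184.

\bibitem{KL2} {\sc D. Kazhdan, G. Lusztig}, {\it Schubert varieties and
Poincar\'e duality}, Proc. Sympos. Pure Math. {\bf 36} (1980), 185--203.

\bibitem{LT} {\sc B. Leclerc, J.-Y. Thibon}, {\it The Robinson-Schensted
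correspondence as the quantum straightening at $q=0$}, Electron. J. Combin.
{\bf 3}(2) (1996), R11; arXiv:q-alg/9504004.

\bibitem{Lu1} {\sc G. Lusztig}, {\it Cells in affine Weyl groups}, Adv. Stud.
Pure Math. {\bf 6} (1985), 255--287.

\bibitem{Lu2} {\sc G. Lusztig}, {\it Cells in affine Weyl groups and tensor
categories}, Adv. Math. {\bf 129} (1997), 85--98.

\bibitem{MY} {\sc M. Matassa, R. Yuncken}, {\it Crystal limits of compact
semisimple quantum groups as higher-rank graph algebras}, arXiv:2208.13201.

\bibitem{RTF} {\sc N. Y. Reshetikhin, L. A. Takhtadzhyan, L. D. Faddeev}, {\it
Quantization of Lie groups and Lie algebras}, Leningrad Math. J. {\bf 1} (1990),
193--225.

\bibitem{Ry} {\sc H. J. Ryser}, {\it Combinatorial properties of matrices of
zeros and ones}, Canad. J. Math. {\bf 9} (1957), 371--377.

\bibitem{Sp} {\sc T. A. Springer}, {\it Quelques applications de la cohomologie
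d'intersection}, Ast\'erisque {\bf 92--93} (1982), 249--273.

\end{thebibliography}
\end{document}
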